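\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dtt}{\,\frac{d\tau}{\tau}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Resolvent estimates for space forms of arbitrary signature]
{Uniform $L^p$ resolvent estimates for space forms of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the uniform Sobolev inequality of Kenig, Ruiz and Sogge on every complete simply connected pseudo-Riemannian manifold of constant curvature, with a constant independent of the curvature. This includes the Klein-Gordon operators of de Sitter and anti-de Sitter space. In indefinite signature the range of exponents is optimal, and so is the rate at which the constant blows up near large positive spectral values. We also obtain Stein-Tomas estimates for the continuous spectrum and the discrete series. In place of the wave group, we use a formula expressing the resolvent as a Bessel transform of ambient plane waves.
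\end{abstract}

\maketitle

\section{Introduction and main results}

Let $Q$ be a nondegenerate real quadratic form on $\R^n$, $n\ge3$. Kenig, Ruiz and Sogge \cite{KRS} discovered that, whatever the signature of $Q$, there are exponents $1<r<2<s<\infty$ for which
\begin{equation}\label{flat}
\|u\|_{L^s(\R^n)}\le C\|(Q(\partial)+\zeta)u\|_{L^r(\R^n)},\quad u\in C_0^\infty(\R^n),
\end{equation}
with $C$ independent of $\zeta\in\C$. For definite $Q$ they found all such exponents. For indefinite $Q$ they treated the case $s=r'$, and Jeong, Kwon and Lee \cite{JKL} later showed that the exact range is
\begin{equation}\label{range}
n\bigl(\tfrac1r-\tfrac1s\bigr)=2\quad\text{and}\quad
\min\bigl(\tfrac1r-\tfrac12,\,\tfrac12-\tfrac1s\bigr)>\tfrac1{2(n-1)}.
\end{equation}

S.~Huang and Sogge \cite{HS} showed that the definite case of \eqref{flat} is the limit of estimates on spheres and hyperbolic spaces which are uniform in the curvature. Resolvent and Stein-Tomas estimates are now known on many other Riemannian manifolds; see for instance \cite{DKS,BSSY,GH,CH,HSTZ}. We know of no counterpart on a curved space form of indefinite signature. On these spaces the $L^2$ spectral theory is classical \cite{Str73,Ro,Fa}, the resolvent has been studied as a distribution \cite{FS,DG}, and, for de Sitter space, there are Strichartz estimates with a fixed mass \cite{Ba}. Our aim is to supply the uniform estimates in all of the missing signatures.

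Let $a+b=n\ge 3$, and for $x,y\in\R^{n+1}$ put
$$[x,y]=x_0y_0+\dots+x_ay_a-x_{a+1}y_{a+1}-\dots-x_ny_n .$$
The metric $g$ induced on
$$X=X^{a,b}=\{x\in\R^{n+1}:\,[x,x]=1\}$$
has signature $(a,b)$ and curvature one. If $b=0$, then $X=S^n$. If $b\ge1$, we can write $x=(\cosh t\,\theta,\,\sinh t\,\theta')$ with $t\ge0$, $\theta\in S^a$, $\theta'\in S^{b-1}$, and then
\begin{equation}\label{metric}
\begin{gathered}
g=\cosh^2t\,|d\theta|^2-dt^2-\sinh^2t\,|d\theta'|^2,\\
dV=(\cosh t)^a(\sinh t)^{b-1}\,dt\,d\theta\,d\theta'.
\end{gathered}
\end{equation}
Replacing $g$ by $-g$ reverses the sign of the curvature, so negative curvature is included. Thus $X^{n-1,1}$ is de Sitter space, while, up to this sign, $X^{0,n}$ is two copies of hyperbolic space and the universal cover $\widetilde X$ of $X^{1,n-1}$ is anti-de Sitter space. For $a\ge2$, $X^{a,b}$ is simply connected.

Let $\Box$ be the Laplace-Beltrami operator of $g$, and set
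$$\rho=\tfrac{n-1}2,\qquad L=-\Box+\rho^2,\qquad
\delta(\nu)=\min\bigl(1,\operatorname{dist}(\nu,\rho+\Z)\bigr).$$
When $a,b\ge1$, the spectrum of $L$ on $L^2(X)$ consists of $(-\infty,0]$ and the eigenvalues $\nu^2$ with $0<\nu\in\rho+\Z$. The eigenspaces, which make up the discrete series, have infinite dimension.

Our first theorem determines the size of the constant in the Sobolev inequality on $X$.

\begin{theorem}\label{main}
Let $r,s$ satisfy \eqref{range}. There is a constant $C_{r,s}$ so that, for all $\nu\in\C\setminus(\rho+\Z)$,
\begin{equation}\label{mainest}
\|u\|_{L^s(X)}\le \frac{C_{r,s}}{\delta(\nu)}\,\|(L-\nu^2)u\|_{L^r(X)},\quad u\in C_0^\infty(X).
\end{equation}
If $a,b\ge1$ and $\Re\nu>\rho$, then the best constant in this inequality is at least $c_{r,s}/\delta(\nu)$, where $c_{r,s}>0$. In particular it is infinite when $\delta(\nu)=0$.
\end{theorem}

On anti-de Sitter space the excluded set is larger and the blow-up is slower.

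\begin{theorem}\label{ads}
Let $r,s$ satisfy \eqref{range}. There is a constant $C_{r,s}$ so that, for all $\nu\in\C\setminus\R$,
\begin{equation}\label{adsest}
\|u\|_{L^s(\widetilde X)}\le C_{r,s}\bigl(1+|\Im\nu|^{-\frac{n-2}n}\bigr)\|(L-\nu^2)u\|_{L^r(\widetilde X)},\quad u\in C_0^\infty(\widetilde X).
\end{equation}
For each fixed $\Re\nu>\rho$ the power of $|\Im\nu|$ is best possible, and no such inequality holds for real $\nu>\rho$.
\end{theorem}

The Klein-Gordon operator of mass $m$ corresponds to $\nu^2=\rho^2-m^2$ on de Sitter space and to $\nu^2=\rho^2+m^2$ on anti-de Sitter space. So the inequality holds uniformly for all large masses on the former, and for no positive mass on the latter.

By scaling, the two theorems give a statement covering every signature and curvature. Let
$$\mathcal R=\{\nu^2:\,|\Im\nu|\ge\tfrac12\}=\{\zeta\in\C:\,\Re\zeta\le(\Im\zeta)^2-\tfrac14\}.$$

\begin{corollary}\label{curv}
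Let $r,s$ satisfy \eqref{range}. There is a constant $C_{r,s}$ so that, if $(M,g)$ is a geodesically complete, simply connected, $n$-dimensional pseudo-Riemannian manifold of constant curvature $\kappa\ne0$, then
$$\|u\|_{L^s(M)}\le C_{r,s}\bigl\|\bigl(\Box_g-\kappa\rho^2+\zeta\bigr)u\bigr\|_{L^r(M)},\quad u\in C_0^\infty(M),\ \ \zeta\in\kappa\mathcal R.$$
\end{corollary}

Letting $\kappa\to0$ we recover \eqref{flat}. It follows that in indefinite signature the second condition in \eqref{range} cannot be weakened in any of these results. In definite signature a wider range is available \cite{HS}.

The flat inequality is also uniform with respect to constant first order terms. On $X$ their place is taken by the Killing fields, that is, the vector fields induced by $\mathfrak{so}(a+1,b)$.

\begin{theorem}\label{drift}
Let $r,s$ satisfy \eqref{range}. There is a constant $C_{r,s}$ so that, for every real Killing field $Z$ and every $\zeta$ with $\Re\zeta\le-1$,
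$$\|u\|_{L^s(X)}\le C_{r,s}\|(L+Z-\zeta)u\|_{L^r(X)},\quad u\in C_0^\infty(X).$$
\end{theorem}

Finally, we obtain a curved form of Strichartz's restriction theorem for quadrics \cite{Str77}. The exponent in it,
$$\sigma(p)=\max\bigl(\tfrac{n-1}2(\tfrac12-\tfrac1p),\ \tfrac{n-1}2-\tfrac np\bigr),$$
is the one in Sogge's estimates for spherical harmonics \cite{So}. Let $\Pi_\nu$ be the orthogonal projection onto the kernel of $L-\nu^2$.

\begin{theorem}\label{ST}
Let $2<p\le\frac{2n}{n-2}$. Then
\begin{align}
\bigl\|\one_{[\la^2,(\la+\e)^2]}(-L)\bigr\|_{L^2(X)\to L^p(X)}&\le C_p\,\e^{\frac12}\la^{\sigma(p)},\quad \la\ge1,\ \ 0<\e\le1,\label{ST1}\\
\|\Pi_\nu\|_{L^2(X)\to L^p(X)}&\le C_p\,\nu^{\sigma(p)},\quad 0<\nu\in\rho+\Z.\label{ST2}
\end{align}
If $a,b\ge1$, then \eqref{ST2} is sharp for $p=\frac{2n}{n-2}$, and for larger $p$ none of these $\Pi_\nu$ is bounded from $L^2$ to $L^p$.
\end{theorem}

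We next describe the method. In \cite{HS} the resolvent is built from the wave group and then split into a local and a global part. Neither step is available when $a,b\ge1$. The operator $L$ is not elliptic or semibounded, and its resolvent kernel is singular along two noncompact cones, the null cones of a point and of its antipode. The flat arguments of \cite{KRS,JKL}, for their part, depend on translation invariance.

What we use instead is the Fourier transform of the ambient space,
\begin{equation}\label{U}
U_\tau f(x)=c_0\,\tau^\rho\int_Xe^{-i\tau[x,y]}f(y)\,dV(y),\quad\tau>0,
\end{equation}
where $c_0=(2\pi)^{-n/2}e^{i\pi(b-a)/4}$. This family turns $L$ into Bessel's operator in $\tau$. Integrating it against a Bessel function $J_\nu(\tau)$ therefore inverts $L-\nu^2$, apart from a term supported at the antipode, and that term accounts for $\delta(\nu)$. The part of the integral where $\tau\approx T$ has a bounded kernel, which is easy to estimate. On even or odd functions it is also a function of $L$, and so its $L^2$ theory comes down to an ordinary differential equation. This gives enough information to sum the dyadic pieces.

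Several ingredients are borrowed. The link between $U_\tau$ and Bessel functions is the Funk-Hecke formula on the sphere, and on hyperboloids it goes back to Strichartz \cite{Str74}; we give a short proof of the version we need. The plan of interpolating $L^1\to L^\infty$ and $L^2\to L^p$ bounds for dyadic pieces follows \cite{JKL}, and the summation argument is Bourgain's \cite{Bo}. The use of Littlewood-Paley theory for first order terms comes from \cite{KRS}. Our method needs the homogeneity of $X$ and says nothing about compact quotients. In particular, it does not touch the problem of the optimal region for flat tori studied in \cite{BSSY}.

Theorem~\ref{main}, Corollary~\ref{curv} and Theorem~\ref{drift} are the subject of \S2. We deduce Theorem~\ref{ST} in \S3 and treat anti-de Sitter space in \S4. Three propositions of a more standard nature are proved in an appendix.

\section{Uniform resolvent estimates for $X^{a,b}$}

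By symmetry and continuity in $\nu$, we may assume from now on that
$$\Re\nu>0,\quad\Im\nu\ge0.$$
We write $|x|$ for the Euclidean norm, $f^*(x)=f(-x)$, and
$$D=\tau\partial_\tau,\qquad\B=D^2+\tau^2,$$
so that $\B J_\nu=\nu^2J_\nu$. If $\xi\in\C^{n+1}$, the function $z=[x,\xi]$ on $X$ has gradient $\xi-zx$ and Hessian $-zg$. Hence
\begin{equation}\label{radial}
\Box F(z)=([\xi,\xi]-z^2)F''(z)-nzF'(z).
\end{equation}
Taking $F(z)=e^{-i\tau z}$, we find that, with $L$ acting in either variable,
\begin{equation}\label{intertwine}
L\bigl(\tau^\rho e^{-i\tau[x,y]}\bigr)=\B\bigl(\tau^\rho e^{-i\tau[x,y]}\bigr),\quad x,y\in X.
\end{equation}

For a function $v(\tau)$ with values in $\C$ or in $L^2(X)$, the notation $v\sim(A,B)$ will mean that, as $\tau\to\infty$,
$$v=\tau^{-\frac12}\bigl(Ae^{i\tau}+Be^{-i\tau}+o(1)\bigr),\qquad
Dv=i\tau^{\frac12}\bigl(Ae^{i\tau}-Be^{-i\tau}+o(1)\bigr).$$
The facts about $X$ that we need are contained in the next two results.

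\begin{proposition}\label{sa}
The operator $L$, with domain $\{u\in L^2(X):\,Lu\in L^2(X)\}$, is self-adjoint.
\end{proposition}

\begin{proposition}\label{Uprop}
Let $f\in C_0^\infty(X)$. Then $\tau\mapsto U_\tau f$ is smooth with values in $L^2(X)$, and
\begin{equation}\label{Ueq}
LU_\tau f=U_\tau Lf=\B U_\tau f .
\end{equation}
Both pointwise and in $L^2(X)$,
\begin{equation}\label{Uas}
U_\tau f\sim(i^{b-a}f^*,f).
\end{equation}
Also, for every $k$,
\begin{equation}\label{Udecay}
|U_\tau f(x)|+|DU_\tau f(x)|\le C_{f,k}\,\tau^\rho(1+\tau|x|)^{-k},\quad\text{if }\tau\le1\text{ or }|x|\ge C_f,
\end{equation}
and $\|U_\tau f\|_2$ stays bounded as $\tau\to0$.
\end{proposition}

We normalize the Bessel function by
$$j_\nu(\tau)=\sqrt{2\pi}\,e^{i\pi(\frac\nu2+\frac14)}J_\nu(\tau).$$
By the classical asymptotic formula \cite[\S7.21]{Wa}, $j_\nu\sim(1,ie^{i\pi\nu})$. Near the origin $j_\nu$ and $Dj_\nu$ are $O(\tau^{\Re\nu})$. We shall need bounds which are uniform in the complex order $\nu$. For $T>0$ put
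$$\La=1+|\nu|,\qquad N=\La+T,\qquad\ell_T=1+\log_+(1/T).$$

\begin{proposition}\label{bessel}
There is an absolute constant $C$ so that
\begin{equation}\label{B1}
\int_{T/2}^{2T}\bigl(N^2|j_\nu|^2+|Dj_\nu|^2\bigr)\dtt\le CN,
\end{equation}
and
\begin{equation}\label{B2}
\Bigl|\int_0^\infty e^{-w\tau}j_\nu(\tau)\dtt\Bigr|\le\frac C{|\nu|},\quad\Re w>0.
\end{equation}
If $\mu<0$, $\B y=\mu y$ and $y\sim(A,B)$ with $|A|=|B|=1$, then
\begin{equation}\label{B3}
\int_{T/2}^{2T}|y|^2\dtt\le\frac{C\ell_T^2}{1+T+|\mu|^{1/2}}.
\end{equation}
\end{proposition}

If $v$ and $Dv$ are bounded near $0$ and $v\sim(A,B)$, then
\begin{equation}\label{wr}
\frac i2\int_0^\infty j_\nu\,(\B-\nu^2)v\dtt=\frac i2\Bigl[j_\nu Dv-vDj_\nu\Bigr]_0^\infty=B-ie^{i\pi\nu}A.
\end{equation}
This suggests the definition
\begin{equation}\label{E}
E_\nu f=\frac i2\int_0^\infty j_\nu(\tau)\,U_\tau f\dtt,\quad f\in C_0^\infty(X).
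\end{equation}
The integral converges absolutely, both pointwise and in $L^2$. By \eqref{Ueq}, \eqref{Uas} and \eqref{wr},
\begin{equation}\label{param}
E_\nu(L-\nu^2)f=(L-\nu^2)E_\nu f=f-\omega f^*,
\end{equation}
where
$$\omega=i^{b-a+1}e^{i\pi\nu}=(-1)^be^{i\pi(\nu-\rho)}.$$
Note that $|\omega|\le1$ and $|1-\omega^2|\approx\delta(\nu)$. If $u\in C_0^\infty(X)$ and $f=(L-\nu^2)u$, then \eqref{param} gives
\begin{equation}\label{solve}
(1-\omega^2)u=E_\nu f+\omega(E_\nu f)^*.
\end{equation}
By Proposition~\ref{sa}, the same formula holds when $f\in C_0^\infty(X)$, $\nu^2\notin\R$ and $u=(L-\nu^2)^{-1}f$.

It remains to estimate $E_\nu$. Fix $\beta\in C_0^\infty((1/2,2))$ with $\sum_{T\in2^{\Z}}\beta(\tau/T)=1$ for $\tau>0$, and let $E_\nu^T$ be the operator obtained by inserting the factor $\beta(\tau/T)$ in \eqref{E}. In view of \eqref{solve}, the inequality \eqref{mainest} follows from the case $d=n$ of the next theorem. The other values of $d$ will be used in \S3.

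\begin{theorem}\label{Ethm}
Suppose that $n\le d\le n+1$ and
\begin{equation}\label{ranged}
d\bigl(\tfrac1r-\tfrac1s\bigr)=2,\qquad\min\bigl(\tfrac1r-\tfrac12,\,\tfrac12-\tfrac1s\bigr)>\tfrac1{2(d-1)}.
\end{equation}
Then there is a constant $C$, independent of $\nu$, so that
$$\|E_\nu\|_{L^r(X)\to L^s(X)}\le C\La^{n(\frac1r-\frac1s)-2}.$$
The same bound holds for the sum of the $E_\nu^T$ over any finite set of $T\in2^{\Z}$.
\end{theorem}

We begin with the two basic estimates for a single piece. Let
$$\Theta=N^{\frac d2}\La^{n-d}.$$

\begin{lemma}\label{pieces}
For $n\le d\le n+1$ we have
\begin{equation}\label{ker}
\|E_\nu^T\|_{L^1\to L^\infty}\le C\,(T/N)^\rho N^{-1}\Theta.
\end{equation}
Moreover, for $f\in C_0^\infty(X)$,
\begin{equation}\label{L2}
\|E_\nu^Tf\|_2\le C\ell_TN^{-\frac12}\bigl\|(N+|L-\nu^2|)^{-\frac12}f\bigr\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $E^T_\nu$ is a constant multiple of
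$$\int_0^\infty\beta(\tau/T)\,\tau^\rho j_\nu(\tau)\,e^{-i\tau[x,y]}\dtt .$$
By \eqref{B1} this is $O(T^\rho N^{-1/2})$. We can also write $\beta(t)t^\rho=\int\psi(\xi)e^{-(1+i\xi)t}\,d\xi$ with $\psi\in\mathcal S(\R)$, and then \eqref{B2} gives the bound $O(T^\rho|\nu|^{-1})$. Hence the kernel is $O(T^\rho\min(N^{-1/2},\La^{-1}))$. The geometric mean with weights $n+1-d$ and $d-n$ is \eqref{ker}.

To prove \eqref{L2} we may assume that $f^*=\varsigma f$ with $\varsigma=\pm1$, since all the operators involved preserve parity. For $\mu\in\R$ let $y(\tau;\mu)$ be the solution of
$$\B y=\mu y,\qquad y\sim(\varsigma i^{b-a},1).$$
In terms of $w=\tau^{1/2}y$ the equation reads
\begin{equation}\label{weq}
w''+w=(\mu-\tfrac14)\tau^{-2}w.
\end{equation}
Since $\tau^{-2}$ is integrable at infinity, $y$ exists, is unique and is continuous in $(\tau,\mu)$, and its asymptotics are locally uniform in $\mu$.

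Uniqueness is a consequence of Gronwall's inequality, so it remains true when $\mu$ is replaced by a bounded operator on a Hilbert space. We apply this to the restriction of $L$ to the range of $\one_I(L)$, where $I$ is a bounded interval. By \eqref{Ueq} and \eqref{Uas}, we get $\one_I(L)U_\tau f=y(\tau;L)\one_I(L)f$. Letting $I$ increase to $\R$ gives the Funk-Hecke formula
\begin{equation}\label{FH}
U_\tau f=y(\tau;L)f.
\end{equation}

We claim that $y(\,\cdot\,;\mu)$ satisfies \eqref{B3} for almost every $\mu$ with respect to the spectral measure $e_f$ of $f$. Only $\mu\ge0$ needs an argument. The integral $\int|y(\tau;\mu)|^2\,de_f(\mu)=\|U_\tau f\|_2^2$ is bounded as $\tau\to0$. By Fatou's lemma, $\liminf_{\tau\to0}|y(\tau;\mu)|<\infty$ for almost every $\mu$. When $\mu\ge0$ this forces $y$ to be a multiple of $j_{\sqrt\mu}$, and the asymptotics show that the multiple has modulus one. The claim now follows from \eqref{B1}, which extends to $\nu=0$ by continuity.

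By \eqref{FH}, $E_\nu^Tf=m(L)f$, where
$$m(\mu)=\frac i2\int\beta_T\,j_\nu\,y(\tau;\mu)\dtt,\qquad\beta_T(\tau)=\beta(\tau/T).$$
Since $\B$ is symmetric with respect to $d\tau/\tau$, we also have
$$(\mu-\nu^2)m(\mu)=\frac i2\int\bigl(2D\beta_T\,Dj_\nu+j_\nu D^2\beta_T\bigr)\,y(\tau;\mu)\dtt .$$
Put $N'=1+T+|\mu|^{1/2}$. The Cauchy-Schwarz inequality, \eqref{B1} and \eqref{B3} yield
$$(N+|\mu-\nu^2|)\,|m(\mu)|\le C\ell_T(N/N')^{\frac12}.$$
So \eqref{L2} will follow once we know that $N^2/N'\le4(N+|\mu-\nu^2|)$. This is clear if $N'\ge N/4$. If $N'<N/4$, then $|\nu|>3N/4$ and $|\mu|<N^2/16$, so that $|\mu-\nu^2|\ge N^2/2$, and it holds again.
\end{proof}

To turn \eqref{L2} into an $L^{p'}\to L^2$ estimate we need bounds for wide spectral windows. They can be extracted from the same lemma by moving $\nu^2$ away from the real axis.

\begin{lemma}\label{cluster}
If $n\le d\le n+1$, $2\le p<\frac{2d}{d-2}$ and $W\ge\La$, then
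$$\bigl\|\one_{[0,W]}(|L-\nu^2|)f\bigr\|_2\le C\bigl(W^{\frac d2}\La^{n-d}\bigr)^{\frac12-\frac1p}\|f\|_{p'}.$$
\end{lemma}

\begin{proof}
We may assume that $\Im\nu^2\le W$, as otherwise the left side vanishes. Define $\nu_1$ in the first quadrant by $\nu_1^2=\Re\nu^2+iW$. Then $|\nu|\le|\nu_1|\le2W$, and $\Im\nu_1=W/(2\Re\nu_1)\ge1/4$.

Since $\rho\ge\frac d2-1>0$, \eqref{ker} shows that for every $T$
$$\|E^T_{\nu_1}\|_{L^1\to L^\infty}\le CT^{\frac d2-1}\La^{n-d}.$$
For $T\ge W$, \eqref{L2} gives $\|E^T_{\nu_1}\|_{L^2\to L^2}\le C/T$. By \eqref{param} and the spectral theorem, $\|E_{\nu_1}\|_{L^2\to L^2}\le2/W$. Consequently $\sum_{T<W}E^T_{\nu_1}$ satisfies the same two estimates as a single piece with $T=W$. Interpolating, and using $\frac d2(1-\frac2p)<1$ to sum over $T\ge W$, we get
$$\|E_{\nu_1}\|_{L^{p'}\to L^p}\le CW^{-1}\bigl(W^{\frac d2}\La^{n-d}\bigr)^{1-\frac2p}.$$
As $\delta(\nu_1)\ge1/4$, \eqref{solve} gives the same bound for $(L-\nu_1^2)^{-1}$. The lemma follows, because
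$$\bigl\|\one_{[0,W]}(|L-\nu^2|)f\bigr\|_2^2\le2W\Im\bigl\langle(L-\nu_1^2)^{-1}f,f\bigr\rangle .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ethm}]
Let $2\le p<\frac{2d}{d-2}$, so that $\frac d2(\frac12-\frac1p)<\frac12$. By \eqref{L2} and Lemma~\ref{cluster} with $W=2^kN$,
\begin{equation}\label{p2}
\|E^T_\nu\|_{L^{p'}\to L^2}\le C\ell_TN^{-1}\sum_{k=0}^\infty2^{-\frac k2}\bigl(2^{\frac{kd}2}\Theta\bigr)^{\frac12-\frac1p}\le C\ell_TN^{-1}\Theta^{\frac12-\frac1p}.
\end{equation}
The kernel of $E^T_\nu$ is symmetric, so its $L^2\to L^p$ norm obeys the same bound.

Let $\mathcal Q_d$ be the open quadrilateral with vertices
$$(\tfrac12,\tfrac12),\quad(\tfrac12,\tfrac12-\tfrac1d),\quad(1,0),\quad(\tfrac12+\tfrac1d,\tfrac12).$$
We interpolate \eqref{p2} and its dual with \eqref{ker}. The last of these enters with positive weight, and any positive power of $T/N$ absorbs $\ell_T$. Thus for $(\frac1r,\frac1s)\in\mathcal Q_d$ there is a $c>0$ so that
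\begin{equation}\label{quad}
\|E^T_\nu\|_{L^r\to L^s}\le C\,(T/N)^cN^{-1}\Theta^{\frac1r-\frac1s}.
\end{equation}
The line $\frac1r-\frac1s=\frac2d$ meets $\mathcal Q_d$ exactly in the open segment \eqref{ranged}. On this segment
$$N^{-1}\Theta^{\frac1r-\frac1s}=\La^{n(\frac1r-\frac1s)-2}.$$
The terms with $T\le\La$ can therefore be summed by the triangle inequality.

For the other terms, let $A,B\subset X$ have finite measure. Apply \eqref{quad} with $\frac1r$ replaced by $\frac1r\pm\eta$, where $\eta>0$ is small. This gives
$$|\langle E^T_\nu\one_A,\one_B\rangle|\le C\La^{n(\frac1r-\frac1s)-2}\,|A|^{\frac1r}|B|^{1-\frac1s}\min\bigl((\Theta|A|)^\eta,\,(\Theta|A|)^{-\eta}\bigr).$$
Since $\Theta$ grows geometrically along the dyadic $T>\La$, the last factor has a bounded sum. Hence the finite sums of the $E^T_\nu$ are of restricted weak type $(r,s)$, with the stated bound, at every point of the segment. An operator which is of restricted weak type at two points of such a segment is of strong type at the points between them, since $r<s$ \cite[Ch.~V, Theorem~3.15]{SW}. This proves the result for finite sums, and Fatou's lemma extends it to $E_\nu$.
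\end{proof}

This finishes the proof of \eqref{mainest}. Granting \eqref{adsest}, we can now deduce Corollary~\ref{curv}. The manifold $(M,\kappa g)$ has curvature one. By the classification of space forms \cite[\S2.4]{Wo}, it is isometric to $\widetilde X$ or to a component of some $X^{a,b}$ with $a\ne1$. We have $dV_{\kappa g}=|\kappa|^{n/2}dV_g$ and
$$\Box_g-\kappa\rho^2+\zeta=-\kappa\,(L-\zeta/\kappa).$$
The powers of $|\kappa|$ cancel because $n(\frac1r-\frac1s)=2$.

\subsection{First order terms}
We now prove Theorem~\ref{drift}. Write $\zeta=\alpha+i\gamma$ and $H=iZ+\gamma$, so that
$$f=(L+Z-\zeta)u=(L-\alpha-iH)u.$$
The operators $e^{itH}=e^{it\gamma}e^{-tZ}$ are isometries of every $L^p(X)$ and commute with $L$. Since $iZ$ has at most countably many eigenvalues, continuity in $\gamma$ allows us to assume that $H$ has trivial kernel in $L^2$. Put $\Delta_k=\beta(2^{-k}|H|)$, so that $\sum_k\Delta_k$ is the identity.

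By the transference principle \cite{CW}, if $\widehat\phi\in L^1(\R)$, then the norm of $\phi(H)$ on $L^p(X)$ is at most the norm of $\phi$ as a Fourier multiplier on $L^p(\R)$. Hence the finite sums $\sum\pm\Delta_k$ are uniformly bounded on $L^p(X)$ for $1<p<\infty$. As $r<2<s$, the inequalities of Khinchin and Minkowski give
$$\|u\|_s^2\le C\sum_k\|\Delta_ku\|_s^2,\qquad\sum_k\|\Delta_kf\|_r^2\le C\|f\|_r^2.$$
It is therefore enough to show that $\|\Delta_ku\|_s\le C\|\Delta_kf\|_r$.

For $\eta\ne0$, the disc with center $\alpha+i\eta$ and radius $|\eta|/2$ misses the real axis and lies in $\{z:\,\Re z\le|\Im z|-1\}$. On this set $\delta(\sqrt z)$ is bounded below. By \eqref{solve}, Theorem~\ref{Ethm} and Cauchy's estimates,
$$\bigl\|\partial_\eta^j(L-\alpha-i\eta)^{-1}\bigr\|_{L^r\to L^s}\le C|\eta|^{-j},\quad j=0,1,2.$$
Choose $\tilde\beta\in C_0^\infty((0,\infty))$ equal to one on the support of $\beta$. It follows that
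$$\tilde\beta(2^{-k}|\eta|)(L-\alpha-i\eta)^{-1}=\int M_k(t)e^{it\eta}\,dt,\qquad\int\|M_k(t)\|_{L^r\to L^s}\,dt\le C.$$
By the joint spectral theorem, $\Delta_ku=\int M_k(t)e^{itH}\Delta_kf\,dt$, which gives the required bound. \qed

\subsection{Sharpness}\label{sharp}
Assume that $a,b\ge1$. Near $(1,0,\dots,0)$ we use $v=(x_1,\dots,x_n)$ as coordinates. In them $g=Q(dv)+O(|v|^2)$, where $Q$ is the standard form of signature $(a,b)$.

Apply \eqref{mainest} or \eqref{adsest} to $u(v/h)$ with $\nu^2=\zeta/h^2$, $\zeta\notin\R$, and let $h\to0$. The result is \eqref{flat}, first for nonreal $\zeta$ and then for all $\zeta$. The second condition in \eqref{range} is necessary for \eqref{flat} by \cite[\S3]{JKL}, and hence also for our estimates.

Now let $\Re\nu>\rho$, and let $C(\nu)$ be the best constant in Theorem~\ref{main}. The same scaling with $\nu$ fixed shows that $C(\nu)\ge c>0$. We may therefore assume that $\delta(\nu)$ is small and that $C(\nu)$ is finite. Choose $\varsigma=\pm1$ with $|1-\varsigma\omega|\le C\delta(\nu)$.

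Let $f\in C_0^\infty(X)$ satisfy $f^*=\varsigma f$, and put $u=E_\nu f$. Then $(L-\nu^2)u=(1-\varsigma\omega)f$. Since $U_\tau$ commutes with Killing fields, $u$ is smooth. By \eqref{Udecay}, $u$ and all its derivatives along Killing fields are $O(|x|^{-\rho-\Re\nu})$, and so they are bounded and integrable. We can therefore cut off $u$ as in the proof of Proposition~\ref{sa} and pass to the limit, obtaining
\begin{equation}\label{test}
\|E_\nu f\|_s\le C(\nu)\,|1-\varsigma\omega|\,\|f\|_r.
\end{equation}

We test this on $f=f_h+\varsigma f_h^*$, where $f_h(v)=\varphi(v/h)$ and $\varphi\in C_0^\infty(\R^n)$ is real with $\widehat\varphi(0)\ne0$. If $x$ and $y$ have coordinates $hv$ and $hv'$, then
$$[x,y]=1-\tfrac12[x-y,x-y]=1-\tfrac12h^2\Psi_h(v,v'),$$
where $\Psi_h\to Q(v-v')$ in $C^\infty$ as $h\to0$. Let $\varphi_h$ be $\varphi$ times the density of $dV$ at $hv$, and put
$$G_h(w)=c_0\,w^{\frac n2}\iint e^{iw\Psi_h(v,v')/2}\varphi_h(v)\varphi_h(v')\,dv\,dv'.$$
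Substituting $\tau=w/h^2$ in \eqref{E} gives
$$\langle E_\nu f,f\rangle=ih^{n+2}\int_0^\infty\tau^{\frac12}j_\nu(\tau)\Bigl(e^{-i\tau}G_h(w)+\varsigma i^{b-a}e^{i\tau}\overline{G_h(w)}\Bigr)\frac{dw}{w^2}.$$
By stationary phase, $|G_h(w)|\le C\min(1,w^{n/2})$ for small $h$, and $G_h$ tends pointwise to
$$G(w)=(2\pi)^{-n}\int e^{-iQ(\xi)/2w}|\widehat\varphi(\xi)|^2\,d\xi.$$
Recall that $n\ge3$ and that $\tau^{1/2}j_\nu$ is bounded, with $j_\nu\sim(1,ie^{i\pi\nu})$. Dominated convergence and the Riemann-Lebesgue lemma then show that
\begin{equation}\label{limit}
\lim_{h\to0}h^{-n-2}\langle E_\nu f,f\rangle=i\bigl(I+\varsigma\omega\bar I\bigr),\qquad I=\int_0^\infty G(1/t)\,dt.
\end{equation}
This calculation is valid whenever $\Re\nu>0$.

By Fourier inversion, $I+\bar I$ is a positive multiple of the integral of $|\widehat\varphi|^2/|\nabla Q|$ over the cone $Q=0$. It is positive because $Q$ is indefinite. So when $\delta(\nu)$ is small, the limit in \eqref{limit} is bounded away from zero independently of $\nu$. Since $\|f\|_r\|f\|_{s'}\approx h^{n+2}$, \eqref{test} yields $C(\nu)\delta(\nu)\ge c$. This proves the second half of Theorem~\ref{main}.

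\section{Stein-Tomas estimates for $X^{a,b}$}

Theorem~\ref{ST} rests on the bound
\begin{equation}\label{dual}
\|E_\nu\|_{L^{p'}\to L^p}\le C_p\La^{2\sigma(p)-1},\quad2<p\le\tfrac{2n}{n-2}.
\end{equation}
If $p\ge\frac{2(n+1)}{n-1}$, this is Theorem~\ref{Ethm} with $d$ chosen so that $p=\frac{2d}{d-2}$. If $p$ is smaller, we use \eqref{quad} with $d=n+1$. Since $\frac{n+1}2(1-\frac2p)<1$, it gives
$$\|E_\nu\|_{L^{p'}\to L^p}\le C\sum_T(T/N)^cN^{-1}\bigl(N^{\frac{n+1}2}\La^{-1}\bigr)^{1-\frac2p}\le C\La^{\frac{n-1}2(1-\frac2p)-1},$$
which is \eqref{dual} again.

For $\alpha\in\R$ and $\gamma>0$, the spectral theorem gives
\begin{equation}\label{poisson}
\bigl\|\one_{[\alpha-3\gamma,\,\alpha+3\gamma]}(L)f\bigr\|_2^2\le10\gamma\,\bigl\|(L-\alpha-i\gamma)^{-1}\bigr\|_{L^{p'}\to L^p}\|f\|_{p'}^2.
\end{equation}
We take $(\alpha,\gamma)=(-\la^2,\la\e)$ for \eqref{ST1} and $(\alpha,\gamma)=(\nu^2,\nu)$ for \eqref{ST2}. In both cases $\Im\sqrt{\alpha+i\gamma}$ is bounded below. Hence \eqref{solve}, \eqref{dual} and \eqref{poisson} give the adjoint forms of the two estimates.

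It remains to prove the last assertion. Let $a,b\ge1$ and $0<\nu\in\rho+\Z$. Then $\omega=\pm1$, and we take $\varsigma=\omega$. If $f^*=\varsigma f$, then by \eqref{param} and the spectral theorem
$$E_\nu f=\lim_{\eta\searrow0}E_{\nu+i\eta}f=\lim_{\eta\searrow0}\,(1-e^{-\pi\eta})\bigl(L-(\nu+i\eta)^2\bigr)^{-1}f=\frac{i\pi}{2\nu}\,\Pi_\nu f.$$
For the functions used in \S\ref{sharp}, \eqref{limit} now shows that $\|\Pi_\nu f\|_2^2\ge c\,\nu h^{n+2}$ when $h$ is small, while $\|f\|_{p'}^2\approx h^{2n/p'}$. Letting $h\to0$, we see that the $L^{p'}\to L^2$ norm of $\Pi_\nu$ is at least $c\,\nu^{1/2}$ when $p=\frac{2n}{n-2}$, and is infinite when $p$ is larger. Since $\sigma(\frac{2n}{n-2})=\frac12$, Theorem~\ref{ST} is proved.

\section{Uniform $(L^r,L^s)$ resolvent bounds for anti-de Sitter space}

In this section $a=1$ and $b=n-1$, so that
$$\omega=e^{i\pi(\nu+\rho)}.$$
We identify $\widetilde X$ with $\R\times\R^{n-1}$ through the covering map
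$$(t,x')\mapsto\bigl(\langle x'\rangle\cos t,\ \langle x'\rangle\sin t,\ x'\bigr),\qquad\langle x'\rangle=(1+|x'|^2)^{\frac12}.$$
Then $g=\langle x'\rangle^2dt^2-g_{{\mathbb H}^{n-1}}$ and $dV=dt\,dx'$. For $x=(t_x,x')$ and $y=(t_y,y')$ we have
\begin{equation}\label{zads}
[x,y]=\langle x'\rangle\langle y'\rangle\cos(t_x-t_y)-x'\cdot y'.
\end{equation}

The kernel of $E_\nu$ has a source at $x$ and, by \eqref{param}, a second source of strength $-\omega$ at the antipode. On $\widetilde X$ we can remove the second source by starting the kernel afresh, multiplied by $\omega$, whenever $|t_x-t_y|$ passes a multiple of $\pi$. So let $k=k(x,y)$ be the integer part of $|t_x-t_y|/\pi$, and put
\begin{align*}
\widetilde U_\tau f(x)&=c_0\,\tau^\rho\int_{\widetilde X}\omega^ke^{-i\tau(-1)^k[x,y]}f(y)\,dV(y),\\
\widetilde E_\nu f&=\frac i2\int_0^\infty j_\nu(\tau)\,\widetilde U_\tau f\dtt .
\end{align*}

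\begin{lemma}\label{fund}
If $u\in C_0^\infty(\widetilde X)$, then $\widetilde E_\nu(L-\nu^2)u=u$.
\end{lemma}

\begin{proof}
Fix $x$. We may assume that $t_x=0$.

We first find the asymptotics of $\widetilde U_\tau u(x)$. The critical points of the phase are $x^{(m)}=(m\pi,(-1)^mx')$, $m\in\Z$. On the slice $t_y=m\pi$, \eqref{zads} shows that $(-1)^m[x,y]$ is the hyperbolic cosine of the distance in ${\mathbb H}^{n-1}$ from $y'$ to $(-1)^mx'$. Thus the restriction of the phase to this slice has no critical point other than $x^{(m)}$.

The point $x^{(0)}$ lies inside the region $k=0$. For $m\ne0$, the point $x^{(m)}$ lies on the boundary between the regions $k=|m|-1$ and $k=|m|$. The phase is even in $t_y-m\pi$, so each side contributes one half of the usual stationary phase term, with an error smaller by a factor $\tau^{-1/2}$. As in \eqref{Uas}, we find that
$$\widetilde U_\tau u(x)\sim\bigl(i^{b-a}S,\ u(x)+\omega S\bigr),\qquad S=\frac12\sum_{m\ne0}\omega^{|m|-1}u(x^{(m)}).$$
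In particular the integral defining $\widetilde E_\nu$ converges absolutely on test functions. When we apply \eqref{wr}, the terms involving $S$ cancel, and we are left with
\begin{equation}\label{wr2}
\frac i2\int_0^\infty j_\nu\,(\B-\nu^2)\widetilde U_\tau u(x)\dtt=u(x).
\end{equation}

Next we compare $\B\widetilde U_\tau u$ with $\widetilde U_\tau Lu$. Between the slices the kernel of $\widetilde U_\tau$ satisfies \eqref{intertwine}. On the slice $t_y=m\pi$, $m\ne0$, its derivative in $t_y$ vanishes from both sides. The kernel itself jumps there by
$$\pm c_0\,\tau^\rho\omega^{|m|-1}\bigl(\omega e^{-i\tau z}-e^{i\tau z}\bigr),\qquad z=(-1)^m[x,y]\ge1.$$
Green's formula, with polar coordinates on each slice, therefore gives
\begin{equation}\label{green}
\widetilde U_\tau Lu(x)=\B\widetilde U_\tau u(x)+\tau^\rho\bigl(\omega F(\tau)-F(-\tau)\bigr),
\end{equation}
where, for some $\phi\in C_0^\infty([1,\infty))$,
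$$F(\tau)=\int_1^\infty e^{-i\tau z}(z-1)^{\rho-1}\phi(z)\,dz.$$

The function $F$ is entire, and $|F(\tau)|\le C|\tau|^{-\rho}e^{\Im\tau}$ when $\Im\tau\le0$. Also $|J_\nu(\tau)|\le C_\nu|\tau|^{-1/2}e^{|\Im\tau|}$ when $\Re\tau\ge0$. We can thus rotate the contour onto the negative imaginary axis for $F(\tau)$, and onto the positive one for $F(-\tau)$. Since $J_\nu(\pm iw)=e^{\pm i\pi\nu/2}I_\nu(w)$ for $w>0$, the result is
$$\int_0^\infty J_\nu(\tau)\,\tau^\rho F(\pm\tau)\dtt=e^{\mp i\pi(\nu+\rho)/2}\int_0^\infty I_\nu(w)\,w^\rho F(-iw)\,\frac{dw}w.$$
As $\omega=e^{i\pi(\nu+\rho)}$, the last term in \eqref{green} integrates to zero against $j_\nu\,d\tau/\tau$. The lemma now follows from \eqref{wr2}.
\end{proof}

To prove \eqref{adsest}, let $\Im\nu>0$. Let $K([x,y])$ be the kernel of a finite sum of the operators $E^T_\nu$ on $X$; it is bounded, by \eqref{ker}. By Lemma~\ref{fund} and Fatou's lemma, it suffices to bound the operator on $\widetilde X$ with kernel
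$$\omega^kK\bigl((-1)^k[x,y]\bigr),$$
uniformly in the finite sum.

Each slab $\Sigma_m=\{m\pi\le t<(m+1)\pi\}$ is mapped injectively into $X$. By Theorem~\ref{Ethm}, the kernels $K(\pm[x,y])$ define uniformly bounded operators from $L^r(\Sigma_{m'})$ to $L^s(\Sigma_m)$. On $\Sigma_m\times\Sigma_{m'}$ we have $k=0$ if $m=m'$. Otherwise $k$ is $|m-m'|$ or $|m-m'|-1$, depending on the sign of $(t_x-m\pi)-(t_y-m'\pi)$.

The Christ-Kiselev lemma \cite{CK} says that, when $r<s$, restricting a kernel to a set of the form $\{\psi_1(y)<\psi_2(x)\}$ increases its $L^r\to L^s$ norm by at most a factor depending on $r$ and $s$. So the $(m,m')$ block of our operator has norm at most $C|\omega|^{(|m-m'|-1)_+}$. Since $\frac1r-\frac1s=\frac2n$, Young's inequality on $\Z$ bounds the whole operator by
$$C\Bigl(\sum_{j\ge0}|\omega|^{\frac{nj}{n-2}}\Bigr)^{\frac{n-2}n}\le C\bigl(1+(\Im\nu)^{-\frac{n-2}n}\bigr).$$
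This is \eqref{adsest}.

For the remaining assertions of Theorem~\ref{ads}, fix $\la>\rho$ and let
$$e_\la=\langle x'\rangle^{-\rho-\la}e^{-i(\rho+\la)t}.$$
Locally this is $(x_0+ix_1)^{-\rho-\la}$, so \eqref{radial} with a null vector $\xi$ gives $Le_\la=\la^2e_\la$. Put $u=\chi(\eta t)e_\la$, where $0\ne\chi\in C_0^\infty(\R)$ and $0<\eta\le1$. If $|\nu-\la|\le\eta$, then
$$\|u\|_s\approx\eta^{-\frac1s},\qquad\|(L-\nu^2)u\|_r\le C_\la\,\eta^{1-\frac1r}.$$
Since $\langle x'\rangle^{-\rho-\la}$ is integrable on $\R^{n-1}$, a smooth cutoff to $|x'|\le R$ changes these norms by $o(1)$ as $R\to\infty$. The best constant at $\nu$ is therefore at least $c_\la\,\eta^{-\frac{n-2}n}$. Taking $\nu=\la+i\eta$ shows that the power in \eqref{adsest} is sharp, and taking $\nu=\la$ and $\eta\to0$ shows that the inequality fails there.

\section{Appendix: Proof of the Propositions}

\subsection{Proof of Proposition~\ref{sa}}
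This is a standard fact about Casimir operators. We must show that $C_0^\infty(X)$ is dense in the stated domain for the graph norm.

The Killing fields span the tangent spaces of $X$, and $\Box$ is a linear combination of squares of Killing fields. Let $u,Lu\in L^2$, and let $u_\phi=\int\phi(\gamma)\,u\circ\gamma^{-1}\,d\gamma$, where $\phi$ is a test function on $SO(a+1,b)$. Then $u_\phi$ is smooth, all its derivatives along Killing fields are in $L^2$, and $Lu_\phi=(Lu)_\phi$. So $u_\phi\to u$ in the graph norm as $\phi$ runs through an approximate identity.

Now let $\chi\in C_0^\infty(\R^{n+1})$ equal one near the origin. Killing fields have linear coefficients, so the derivatives of $\chi(x/R)$ along them are bounded uniformly in $R$. By dominated convergence, $\chi(x/R)u_\phi\to u_\phi$ in the graph norm. \qed

\subsection{Proof of Proposition~\ref{Uprop}}
The gradient of $y\mapsto z=[x,y]$ is $v=x-zy$, and $1=z^2+[v,v]$. For $y$ in the support of $f$ this gives $|x|\le C(1+|v|)$. So when $|x|\ge C_f$ the differential of the phase has size comparable to $|x|$, while all its derivatives are $O(|x|)$. Integration by parts then gives \eqref{Udecay}, and the same bound for every $D^jU_\tau f$. When $\tau\le1$ and $|x|\le C_f$, the bound is trivial.

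By \eqref{metric}, the set $\{x\in X:\,|x|\le R\}$ has volume $O(R^{2\rho})$. It follows that $U_\tau f$ is smooth with values in $L^2$ and is bounded there for $\tau\le1$. The equation \eqref{Ueq} comes from \eqref{intertwine}.

To prove \eqref{Uas} we may, by \eqref{Udecay}, restrict $x$ to a compact set. The critical points of the phase $-z$ are $y=\pm x$. Its values there are $\mp1$, and its Hessians are $\pm g$. Stationary phase gives, uniformly in $x$,
$$U_\tau f(x)=\tau^{-\frac12}\bigl(e^{-i\tau}f(x)+i^{b-a}e^{i\tau}f(-x)\bigr)+O(\tau^{-\frac32}).$$
Applying $D$ multiplies the amplitude by $\rho-i\tau z$, and the same argument gives the required formula for $DU_\tau f$. \qed

\subsection{Proof of Proposition~\ref{bessel}}
The Lipschitz-Hankel formula \cite[\S13.2]{Wa} states that
$$\int_0^\infty e^{-w\tau}J_\nu(\tau)\dtt=\frac{q^{-\nu}}\nu,\qquad q=w+\sqrt{w^2+1}.$$
For $\Re w>0$ we have $|q|>1$ and $|\arg q|<\pi/2$, so $|q^{-\nu}|\le e^{\pi\Im\nu/2}$. This proves \eqref{B2}.

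We prove \eqref{B1} by an energy argument. Write $j=j_\nu$ and $\nu^2=\alpha+i\gamma$, so that $\gamma\ge0$, and put
$$\Phi=\Im(\bar j\,Dj),\qquad\mathcal E=|Dj|^2+(\tau^2-\alpha)|j|^2.$$
Both vanish at $\tau=0$, and Bessel's equation gives
$$D\Phi=\gamma|j|^2,\qquad D\mathcal E=2\tau^2|j|^2+2\gamma\Phi.$$
At infinity $\Phi$ tends to $1-|e^{i\pi\nu}|^2$. Hence $\Phi\ge0$, $\mathcal E$ is increasing, and
\begin{equation}\label{flux}
\gamma\int_0^\infty|j|^2\dtt\le1.
\end{equation}

For $\tau\ge2\La$ we use $w=\tau^{1/2}j$, which solves \eqref{weq} with $\mu=\nu^2$. In this range
$$\mathcal F=|w'|^2+\bigl(1-(\alpha-\tfrac14)\tau^{-2}\bigr)|w|^2\ge|w'|^2+\tfrac34|w|^2,$$
and
$$\mathcal F'=2\gamma\tau^{-2}\Phi+2(\alpha-\tfrac14)\tau^{-3}|w|^2\ge-3\La^2\tau^{-3}\mathcal F.$$
Since $\mathcal F(\infty)\le4$, it follows that $\mathcal F\le C$ there. Thus $\tau^2|j|^2+|Dj|^2\le C\tau$ for $\tau\ge2\La$, which settles this part of the integral in \eqref{B1}. It also shows that $\mathcal E(2\La)\le C\La$, and therefore
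\begin{equation}\label{energy}
\mathcal E\le C\La\ \text{ on }(0,2\La],\qquad\int_0^{2\La}\tau^2|j|^2\dtt\le C\La.
\end{equation}

Since $|Dj|^2\le\mathcal E+\La^2|j|^2$, all that is left is to show that
\begin{equation}\label{left}
\int_{[T/2,2T]\cap(0,2\La]}|j|^2\dtt\le\frac C\La.
\end{equation}
If $|\nu|\le1$, this is clear from the power series of $J_\nu$. If $|\nu|>1$, we use the fact that one of $\gamma$, $-\alpha$ and $\alpha$ is at least $|\nu|^2/2$. In the first case \eqref{left} follows from \eqref{flux}. In the second it follows from \eqref{energy}, since $|j|^2\le\mathcal E/|\alpha|$. In the third,
$$D^2|j|^2=2|Dj|^2+2(\alpha-\tau^2)|j|^2\ge0,\quad\tau\le|\nu|/2,$$
and so $|j|$ increases on $(0,|\nu|/2]$. By \eqref{energy}, the integral of $|j|^2\,d\tau/\tau$ over $[|\nu|/4,2\La]$ is at most $C/\La$. Hence $|j|^2\le C/\La$ on $(0,|\nu|/4]$, and \eqref{left} follows. This proves \eqref{B1}, which extends by continuity to $\Re\nu=0$.

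Finally, let $\mu=-\la^2<0$. If $\la\ge1$, then $j_{i\la}\sim(1,ie^{-\pi\la})$ and $\overline{j_{i\la}}\sim(-ie^{-\pi\la},1)$. So $y$ is a combination of these two functions with bounded coefficients, and \eqref{B3} follows from \eqref{B1}. If $\la\le1$, then \eqref{weq} and Gronwall's inequality give $\tau^2|y|^2+|Dy|^2\le C\tau$ for $\tau\ge1$. The quantity $|Dy|^2+(\tau^2+\la^2)|y|^2$ is increasing, so $|Dy|\le C$ for $\tau\le1$. Hence $|y|\le C(1+|\log\tau|)$ there, and \eqref{B3} holds in this case as well. \qed

\begin{thebibliography}{99}

\bibitem{Ba} D. Baskin, \emph{Strichartz estimates on asymptotically de Sitter spaces}, Ann. Henri Poincar\'e \textbf{14} (2013), 221--252.

\bibitem{Bo} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem{BSSY} J. Bourgain, P. Shao, C. D. Sogge and X. Yao, \emph{On $L^p$-resolvent estimates and the density of eigenvalues for compact Riemannian manifolds}, Comm. Math. Phys. \textbf{333} (2015), 1483--1527.

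\bibitem{CH} X. Chen and A. Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds II}, Ann. Inst. Fourier \textbf{68} (2018), 1011--1075.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Transference methods in analysis}, CBMS Regional Conference Series 31, Amer. Math. Soc., 1977.

\bibitem{DG} J. Derezi\'nski and C. Ga{\ss}, \emph{Propagators in curved spacetimes from operator theory}, arXiv:2409.03279.

\bibitem{DKS} D. Dos Santos Ferreira, C. E. Kenig and M. Salo, \emph{On $L^p$ resolvent estimates for Laplace-Beltrami operators on compact manifolds}, Forum Math. \textbf{26} (2014), 815--849.

\bibitem{Fa} J. Faraut, \emph{Distributions sph\'eriques sur les espaces hyperboliques}, J. Math. Pures Appl. \textbf{58} (1979), 369--444.

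\bibitem{FS} J. Frahm and P. Spilioti, \emph{Resonances and residue operators for pseudo-Riemannian hyperbolic spaces}, arXiv:2303.04780.

\bibitem{GH} C. Guillarmou and A. Hassell, \emph{Uniform Sobolev estimates for non-trapping metrics}, J. Inst. Math. Jussieu \textbf{13} (2014), 599--632.

\bibitem{HS} S. Huang and C. D. Sogge, \emph{Concerning $L^p$ resolvent estimates for simply connected manifolds of constant curvature}, J. Funct. Anal. \textbf{267} (2014), 4635--4666.

\bibitem{HSTZ} X. Huang, C. D. Sogge, Z. Tao and Z. Zhang, \emph{Lossless Strichartz and spectral projection estimates on unbounded manifolds}, arXiv:2504.07238.

\bibitem{JKL} E. Jeong, Y. Kwon and S. Lee, \emph{Uniform Sobolev inequalities for second order non-elliptic differential operators}, Adv. Math. \textbf{302} (2016), 323--350.

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. \textbf{55} (1987), 329--347.

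\bibitem{Ro} W. Rossmann, \emph{Analysis on real hyperbolic spaces}, J. Funct. Anal. \textbf{30} (1978), 448--477.

\bibitem{So} C. D. Sogge, \emph{Oscillatory integrals and spherical harmonics}, Duke Math. J. \textbf{53} (1986), 43--65.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton Univ. Press, 1971.

\bibitem{Str73} R. S. Strichartz, \emph{Harmonic analysis on hyperboloids}, J. Funct. Anal. \textbf{12} (1973), 341--383.

\bibitem{Str74} R. S. Strichartz, \emph{Fourier transforms and non-compact rotation groups}, Indiana Univ. Math. J. \textbf{24} (1974/75), 499--526.

\bibitem{Str77} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge Univ. Press, 1944.

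\bibitem{Wo} J. A. Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea, 2011.

\end{thebibliography}

\end{document}
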